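\documentclass{scrartcl}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\title{The Bloch--Okounkov $q$-bracket in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Breg}{B_{\mathrm{reg}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
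\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We attach an explicit product to each labelling of the edges of a bipartite trivalent graph by partitions. If the graph has first Betti number $g$, the averages of shifted symmetric polynomials with respect to these weights are quasimodular forms on the moduli space of abelian differentials of genus~$g$. This extends the Bloch--Okounkov theorem from genus one to every genus. The averages generate the field of quasimodular forms up to an algebraic extension, and the total weight determines the period matrix. In genus two we obtain analogues of Euler's partition identity and of the Bloch--Okounkov theorem for the non-arithmetic triangle group $(5,\infty,\infty)$.
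\end{abstract}

\section{Introduction}
Sums over the set $\mathscr{P}$ of all partitions are a rich source of modular forms. The oldest example is Euler's identity $\sum_{\lambda}q^{|\lambda|}=q^{1/24}/\eta(\tau)$, where $q=e^{2\pi i\tau}$. For a much larger family, define functions $Q_k$ on $\mathscr{P}$ by
\[\sum_{k\ge0}Q_k(\lambda)\zeta^{k-1}=\sum_{i\ge1}e^{(\lambda_i-i+1/2)\zeta}.\]
The Bloch--Okounkov theorem \cite{BO00,Zag16} says that for each \emph{shifted symmetric polynomial} $f\in\Q[Q_2,Q_3,\ldots]$ the $q$-bracket $\sum f(\lambda)q^{|\lambda|}/\sum q^{|\lambda|}$ is a quasimodular form. These brackets generate the ring of quasimodular forms, and van Ittersum \cite{vI20} determined which of them are modular.

Much work has gone into finding out how far this theorem reaches. There are versions for congruence subgroups \cite{vI23}, for the weights that count covers of elliptic orbifolds \cite{EO06,Eng21}, and for weights and operators coming from Hilbert schemes \cite{Car12,HM26}. In all of these the underlying Riemann surface is an elliptic curve and the group is commensurable with $\mathrm{SL}_2(\Z)$. In this paper we remove both restrictions.

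Let $\alpha_1,\alpha_2,\alpha_3$ be non-zero real numbers and $\sigma_1,\sigma_2,\sigma_3$ complex numbers, indexed modulo~$3$, with
\begin{equation}\label{eq:balance}
\alpha_1+\alpha_2+\alpha_3=0,\qquad \sigma_1+\sigma_2+\sigma_3=1.
\end{equation}
Let $\lambda^1,\lambda^2,\lambda^3$ be partitions. To a cell $c$ on the main diagonal of $\lambda^i$, with arm length $a$ and leg length $b$, we attach
\[s_c=\frac{\sigma_i-a-1}{\alpha_i},\quad r_c=\frac{\sigma_i+b}{\alpha_i},\quad
h_c=\frac{\prod_{k=0}^{a}(\sigma_{i+1}-\alpha_{i+1}s_c+k)\prod_{k=1}^{b}(\sigma_{i+1}-\alpha_{i+1}r_c-k)}{a!\,b!\,(a+b+1)}.\]
Define the \emph{vertex weight}
\begin{equation}\label{eq:V}
V(\lambda^1,\lambda^2,\lambda^3)=\prod_c h_c\prod_{\{c,c'\}}\frac{(s_c-s_{c'})(r_c-r_{c'})}{(s_c-r_{c'})(r_c-s_{c'})},
\end{equation}
where the products run over the diagonal cells of all three partitions and over the unordered pairs of distinct such cells. The apparent poles cancel, and $V$ is a polynomial in $\sigma$ (Proposition~\ref{prop:product}).

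Now let $\Gamma$ be a connected bipartite trivalent graph with $2g-2$ vertices, edge set $E$, and a cyclic order of the edges at each vertex. Multiple edges are allowed. Attach to the edges numbers $\alpha_e,\sigma_e$ satisfying (\ref{eq:balance}) at every vertex. Such data exist for all $g\ge2$: double every other edge of a cycle of length $2g-2$, and take $\alpha=(1,1,-2)$ and $\sigma=(\frac13,\frac13,\frac13)$ at each vertex. For $\bl=(\lambda^e)\in\mathscr{P}^E$ let $w(\bl)$ be the product of the vertex weights, and write $q^{\bl}=\prod_e q_e^{|\lambda^e|}$. For a function $f$ on $\mathscr{P}^E$ put
\[Z_\sigma=\sum_{\bl}w(\bl)\,q^{\bl},\qquad \langle f\rangle_q=\frac1{Z_\sigma}\sum_{\bl}f(\bl)\,w(\bl)\,q^{\bl}.\]
Let $\Lambda^*_\Gamma$ be the $\Q$-algebra generated by all the functions $Q_k(\lambda^e)$.

The same data describe a family of translation surfaces $(C_q,\omega)$ of genus $g$ over a polydisc $\D$. Each edge is a flat cylinder of circumference $2\pi|\alpha_e|$, whose height and twist are recorded by $q_e$, and each vertex is a simple zero of $\omega$. Quasimodular forms on this family are defined in Section~\ref{sec:qm}. As in genus one, they are built from the Taylor coefficients of the normalised differentials and of the canonical bidifferential. Our main result is the following.

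\begin{theorem}\label{thm:main}
For every $f\in\Lambda^*_\Gamma$ the series $\langle f\rangle_q$ converges on $\D$ and is a quasimodular form of genus~$g$.
\end{theorem}

Conversely, the brackets see all quasimodular forms.

\begin{theorem}\label{thm:converse}
Fix $\Gamma$ and $\alpha$. Every quasimodular form of genus $g$ is algebraic over the field generated over $\C$ by the brackets $\langle f\rangle_q$, for all $f\in\Lambda^*_\Gamma$ and all $\sigma$.
\end{theorem}

Euler's identity extends as well. The role of $\eta^2$ is played by the Bergman tau function of Kokotov and Korotkin \cite{KK09}. We write $\tau_0$ for this function and $\ell$ for the period pairing on differentials of the third kind, both stripped of their leading terms at $q=0$ (see Section~\ref{sec:Z}). We identify $H_1(\Gamma,\Z)$ with the vectors in $\Z^E$ that sum to zero at each vertex, and we put $\nu_e=\frac12-\sigma_e$ throughout.

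\begin{theorem}\label{thm:euler}
In the following, $c$ and $c_{jk}$ are non-zero constants independent of $q$.
\begin{enumerate}[\upshape(a)]\itemsep0pt
\item One has $Z_\sigma=\tau_0^{-1/2}\exp\bigl(\tfrac12\ell(\nu,\nu)\bigr)$.
\item If $m^1,\ldots,m^g$ is a basis of $H_1(\Gamma,\Z)$ and $\Omega$ is the corresponding period matrix of $C_q$, then
\[e^{2\pi i\Omega_{jk}}=c_{jk}\,\frac{Z_\sigma\,Z_{\sigma+m^j+m^k}}{Z_{\sigma+m^j}\,Z_{\sigma+m^k}}\prod_e q_e^{m^j_em^k_e}.\]
\item Let $g=2$. Write $C_q$ as $Y^2=P(X)$, with $P$ monic of degree six and $\omega=\kappa\,dX/Y$. If $A$ is the matrix of periods of $dX/Y$ and $X\,dX/Y$ around two of the three cylinders, then
\[q_1q_2q_3\,\tau_0^{12}=c\,\kappa^3\disc(P)\det(A)^{12}.\]
\end{enumerate}
\end{theorem}

Restricting to a Teichm\"uller curve gives modular forms in one variable, and the group need no longer be arithmetic. Let $\phi=\frac{1+\sqrt5}2$ and
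\[F_1={}_2F_1\bigl(\tfrac25,\tfrac35;1;t\bigr),\quad F_2={}_2F_1\bigl(\tfrac15,\tfrac45;1;t\bigr),\quad
\tau=\frac{i}{2\sin(2\pi/5)}\frac{F_1(1-t)}{F_1(t)},\quad q=\phi^{-\sqrt5}e^{2\pi i\tau}.\]
As a function of $\tau$, the variable $t$ is a Hauptmodul for the non-arithmetic triangle group $(5,\infty,\infty)$. The function $F_1^2$ is a modular form of weight $2$ for this group, and $F_2^2$ is a twisted modular form of bi-weight $(0,2)$ in the sense of M\"oller and Zagier \cite{MZ16}.

\begin{theorem}\label{thm:decagon}
Let $\alpha=(1,\phi^{-1},-\phi)$ and $\sigma=(\frac25,\frac3{10},\frac3{10})$. Then
\[\sum_{\lambda^1,\lambda^2,\lambda^3}V(\lambda^1,\lambda^2,\lambda^3)^2\,\phi^{5|\lambda^3|-5|\lambda^2|}\,q^{2|\lambda^1|+|\lambda^2|+|\lambda^3|}
=\frac{(5^{5/2}q/t)^{7/60}}{(1-t)^{1/12}\,F_1^{1/4}\,F_2^{1/2}}.\]
The average of any polynomial in the $Q_k(\lambda^i)$ with respect to the terms of this sum is a meromorphic twisted quasimodular form, i.e.\ it lies in $\C(t)[F_1^{\pm1},F_2^{\pm1},F_1',F_2']$.
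\end{theorem}

Several ingredients come from conformal field theory. Gluing flat cylinders along pairs of pants, and the factorisation of the resulting Neumann coefficients, go back to Mandelstam \cite{Man73}. Proposition~\ref{prop:sphere} is a form of the Ward identities for free fermions \cite{BS88,KNTY88}, whose genus two partition function was expressed as an infinite determinant in \cite{TZ11}. Gavrylenko and Lisovyy \cite{GL18} obtained Nekrasov sums for isomonodromic tau functions from Cauchy minors attached to pairs of pants, and we use the same mechanism in Proposition~\ref{prop:product}. A formula of the shape of Theorem~\ref{thm:euler}(a) is known for conformal blocks of twist fields on Hurwitz spaces \cite{Zam87,GM16}. Other expansions of period matrices in plumbing coordinates are given in \cite{HN20}.

The main new step concerns products of the $Q_k$. A priori their brackets are multiple integrals around the cylinders. In Section~\ref{sec:bracket} we conjugate by a differential operator of infinite order, which moves all the factors to the zeros of $\omega$ at once. We do not treat zeros of higher order, and we have no analogue in higher genus of the operator $\Delta$ of \cite{vI20}.

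\section{Quasimodular forms of genus $g$}\label{sec:qm}
Colour the vertices of $\Gamma$ black and white, and put $\epsilon_v=1$ for black and $\epsilon_v=-1$ for white vertices. For each vertex $v$ take a sphere $\PP_v$ with three points, called \emph{nodes}, one for each of its edges $i=1,2,3$. Let $y_i$ be the coordinate with values $0,1,\infty$ at the nodes $i,i+1,i+2$, and put
\[z_i=y_i(1-y_i)^{\alpha_{i+1}/\alpha_i},\qquad \omega=\epsilon_v\alpha_i\frac{dz_i}{z_i}.\]
The differential $\omega$ does not depend on $i$. It has a single zero $o_v$, at which we choose a local coordinate $x=x_v$ with $\omega=x\,dx$. We write $u$ for a local primitive of $\omega$, and $\partial=d/du$.

Since the $\alpha_i$ are real, $\operatorname{Re}u$ is single-valued, and its level set through $o_v$ cuts $\PP_v$ into three discs. The function $z_i$ maps the $i$th of them onto the disc of radius $\varrho_{v,i}=\prod_j|\alpha_j|^{\alpha_j/\alpha_i}$. For an edge $e$, we denote its black and white ends by $\bullet$ and $\circ$, and the coordinates at the two nodes by $z$ and $z'$. Let $\D$ be the polydisc $|q_e|<\varrho_{\bullet,e}\,\varrho_{\circ,e}$. For $q\in\D$, replace the two discs of each edge by the cylinder
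\[zz'=q_e,\qquad |z|<\varrho_{\bullet,e},\quad |z'|<\varrho_{\circ,e}.\]
This gives a stable curve $C_q$ of genus $g$, to which $\omega$ descends. It is smooth if no $q_e$ vanishes. The family is a versal deformation of $C_0$, because a sphere with three nodes is rigid.

Let $C_v\subset C_q$ be the pair of pants formed by the level set through $o_v$ and the three adjacent cylinders. Let $\gamma_e$ be a positively oriented circle $|z|=\mathrm{const}$ in the cylinder of $e$, and put $\Pi_e=\frac1{2\pi i}\oint_{\gamma_e}$. Suppose $U=(U_v)$ is a collection of meromorphic functions on the $C_v$ and $\beta$ is a meromorphic differential on $C_q$. The residue theorem on the pieces into which the $\gamma_e$ cut $C_q$ gives
\begin{equation}\label{eq:res}
\sum\Res U\beta=-\sum_e\Pi_e\bigl((U_\bullet-U_\circ)\beta\bigr).
\end{equation}

The $\gamma_e$ span a Lagrangian subspace of $H_1(C_q)$, and each piece contains exactly one zero of $\omega$. So a differential with at most simple poles along $O=\sum_vo_v$ is determined by its $3g-3$ periods $\Pi_e$. As $H^0(C_q,K+O)$ has dimension $3g-3$, it has a basis $(\eta_e)$ dual to $(\Pi_e)$. For $n\in\C^E$ we write $\eta_n=\sum_en_e\eta_e$. Let $B$ be the canonical bidifferential: it is symmetric, its only pole is a double pole of biresidue~$1$ on the diagonal, and its periods $\Pi_e$ vanish \cite{Fay73}. Expand
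\[\eta_e=\sum_{k\ge0}\eta_e^{v,k}x_v^{k-1}dx_v,\qquad
B=\Bigl(\frac{\delta_{vw}}{(x_v-\tilde x_w)^2}+\sum_{k,l\ge1}B^{v,k}_{w,l}\,x_v^{k-1}\tilde x_w^{l-1}\Bigr)dx_v\,d\tilde x_w.\]
For a list $I$ of $3g-3$ pairs $(v,k)$, let $d_I=\det(\eta_e^{v,k})_{e\in E,\,(v,k)\in I}$.

\begin{definition}\label{def:qm}
The functions $\eta_e^{v,k}$ and $B^{v,k}_{w,l}$ of $q$ are called \emph{Eisenstein series}. A \emph{quasimodular form of genus $g$} is a holomorphic function on $\D$ which, for every $I$ with $d_I\not\equiv0$, is a polynomial in the Eisenstein series and $d_I^{-1}$.
\end{definition}

\begin{remark}
On the curve $\C^*/q^{\Z}$, with $x=\log z$, one has
\[B=\Bigl(\frac1{(x-\tilde x)^2}+2\sum_{k\ge2\text{ even}}G_k\frac{(x-\tilde x)^{k-2}}{(k-2)!}\Bigr)dx\,d\tilde x,\]
where $G_2=-\frac1{24}+q+\cdots$, $G_4,\ldots$ are the classical Eisenstein series. So in genus one the definition gives the usual ring $\C[G_2,G_4,G_6]$.

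In general, the Eisenstein series are regular functions on the moduli space of tuples $(C,\omega,x_v,\eta_e,B)$, so they lie in a finitely generated field. They continue analytically along all paths in the stratum of differentials with simple zeros. Along a closed path the $\eta_e$ undergo a linear substitution. If the path acts on homology by $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{Sp}_{2g}(\Z)$ and $\boldsymbol\beta$ is the column of normalised holomorphic differentials, then
\[\boldsymbol\beta\mapsto{}^t(c\Omega+d)^{-1}\boldsymbol\beta,\qquad B\mapsto B-2\pi i\;{}^t\!\boldsymbol\beta\,(c\Omega+d)^{-1}c\,\boldsymbol\beta,\]
which generalises the transformation law of $G_2$. The vanishing of $d_I$ does not depend on the curves $\gamma_e$, and the $d_I$ have no common zero because the $\eta_e$ are linearly independent. Thus the denominators only describe an open cover of the stratum.
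\end{remark}

Call a family of functions on $C_v$ \emph{tame} if it is holomorphic on the total space over $\D$, except for a pole of bounded order at $o_v$. On the cylinder of $e$ this means that it is a holomorphic function of $z$, $z'$ and the other $q_{e'}$. There $\partial=\alpha_e^{-1}(z\partial_z-z'\partial_{z'})$, so tame functions form a ring stable under $\partial$. Substituting $z'=q_e/z$ or $z=q_e/z'$ shows that the Taylor coefficients in $q$ of a tame function are rational functions on $\PP_v$, with poles only at $o_v$ and the nodes.

\begin{lemma}\label{lem:U}
The Eisenstein series are holomorphic on $\D$. For each vertex $v$ and each $k\ge0$ there is a collection $U^{v,k}$ of tame functions on the $C_w$ such that
\[U^{v,k}=\delta_{vw}x_w^{-k}-\sum_{l\ge1}B^{v,k}_{w,l}\frac{x_w^l}{l}\quad\text{at }o_w,\qquad U^{v,k}_\bullet-U^{v,k}_\circ=-\eta_e^{v,k}\quad\text{on the cylinder of }e,\]
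where $B^{v,0}_{w,l}=0$.
\end{lemma}
\begin{proof}
For $k\ge1$ the differential $\beta=-\Res_{\tilde x_v=0}\tilde x_v^{-k}B$ is characterised by having principal part $d(x_v^{-k})$, no other pole, and no periods $\Pi_e$. This characterisation and that of $\eta_e$ also have unique solutions on the singular fibres, among sections of the dualising sheaf. Since the spaces $H^0(C_q,K+nO)$ with $n\ge1$ have constant dimension, they form vector bundles on $\D$. Hence $\beta$ and $\eta_e$ depend holomorphically on $q\in\D$.

In particular $\beta=\sum_{i,j\ge0}a_{ij}z^iz'^j\,dz/z$ on a cylinder, and $a_{ii}=0$ because the period vanishes. So $\beta$ has a tame primitive on each $C_w$. Let $U^{v,k}$ consist of the primitives without constant term at $o_w$. Let $U^{v,0}$ be $1$ on $C_v$ and $0$ on the other $C_w$. In both cases $U_\bullet-U_\circ$ is constant along each cylinder, and its value follows from (\ref{eq:res}) applied to $\eta_e$.
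\end{proof}

\section{The vertex weight as a determinant}\label{sec:vertex}
In this section we work on one sphere $\PP_v$. It has four \emph{marked points} $j=0,1,2,3$: the zero $o_v$, for which we put $z_0=x$ and $\sigma_0=0$, and the three nodes. Let
\[H=\bigoplus_{j=0}^3z_j^{\sigma_j}\C(\!(z_j)\!),\qquad H^+=\bigoplus_{j=0}^3z_j^{\sigma_j}\C[\![z_j]\!].\]
We use the infinite wedge space of $H$ with vacuum $H^+$. Elements of $H$ act on it by exterior multiplication $\psi$, and continuous linear forms on $H$ act by contraction $\psi^*$. At one marked point, write $\underline k=z^{k+\sigma}$ and let $\psi_k,\psi_k^*$ be the corresponding operators. The part $\cF$ of charge zero has the basis
\begin{equation}\label{eq:basis}
|\lambda\rangle=\underline{-\lambda_1}\wedge\underline{1-\lambda_2}\wedge\underline{2-\lambda_3}\wedge\cdots=\prod_c(-1)^{b_c}\psi_{-a_c-1}\psi^*_{b_c}\,|\emptyset\rangle,
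\end{equation}
where $c$ runs over the diagonal cells of $\lambda$, with arm and leg lengths $a_c,b_c$.

A differential operator $D$ with meromorphic coefficients acts on the wedge space by the Leibniz rule. We write $\no D$ for this action, with the diagonal part normalised to vanish on the vacuum. We need a different normalisation, adapted to $\omega$. Consider the kernels
\[S_j=\Bigl(\frac{z_j}{\tilde z_j}\Bigr)^{\sigma_j}\frac{d\tilde z_j}{z_j-\tilde z_j},\qquad S_\flat=\frac{d\tilde u}{u-\tilde u}.\]
Operators act on the first variable of a kernel, and $|_\Delta$ denotes restriction to the diagonal.

\begin{definition}
At the marked point $j$ put $\widehat D=\no D-\Res_j D(S_j-S_\flat)|_\Delta$.
\end{definition}

At $o_v$ we identify $\cF$ with $\C[p_1,p_2,\ldots]$ by sending $|\lambda\rangle$ to the Schur function of $\lambda$, and we put $\Phi(x)=\sum_{k\ge1}p_kx^k/k$.

\begin{lemma}\label{lem:local}
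\begin{enumerate}[\upshape(a)]\itemsep0pt
\item At a node let $\vartheta=z\,d/dz$ and $\nu=\frac12-\sigma$. If $D=z^mP(\vartheta)$ with $m\ne0$, then $\widehat D=\no D$. If $D=(-\nu-\vartheta)^{k-1}/(k-1)!$, then
\[\widehat D\,|\lambda\rangle=\bigl(Q_k(\lambda)-(-\nu)^k/k!\bigr)|\lambda\rangle.\]
In particular $\widehat1=\nu$ and $\widehat\vartheta=-Q_2-\nu^2/2$.
\item At $o_v$ the matrix entries of $\widehat D$ are $\Q$-linear combinations of the Laurent coefficients of $D$. For $k\ge1$ one has $\widehat{x^{-k}}=p_k$ and $\widehat{x^k}=k\,\partial/\partial p_k$. Moreover,
\begin{equation}\label{eq:vacuum}
\widehat D\,1=-\Res D\Bigl(\Bigl(\frac{x+\tilde x}{2\tilde x}\,e^{\Phi(\tilde x)-\Phi(x)}-1\Bigr)S_\flat\Bigr)\Big|_\Delta.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $z=\tilde ze^{-\zeta}$ we have $S_j-S_\flat=\bigl(\frac{e^{-\sigma\zeta}}{e^{-\zeta}-1}+\frac1\zeta\bigr)\frac{d\tilde z}{\tilde z}$. So the residue vanishes if $m\neq0$. For $D=e^{-\zeta(\nu+\vartheta)}$, expanded in powers of $\zeta$, the eigenvalue of $\widehat D$ on $|\lambda\rangle$ is
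\[\sum_{i\ge1}\bigl(e^{(\lambda_i-i+1/2)\zeta}-e^{(-i+1/2)\zeta}\bigr)+\frac{e^{-\zeta/2}}{1-e^{-\zeta}}-\frac{e^{-\nu\zeta}}\zeta=\sum_{k\ge0}Q_k(\lambda)\zeta^{k-1}-\frac{e^{-\nu\zeta}}\zeta.\]

(b) Here $u=x^2/2$, so $S_0=\frac{x+\tilde x}{2\tilde x}S_\flat$ and $S_0-S_\flat=d\tilde x/(x+\tilde x)$. This gives the first claim. The second is the Murnaghan--Nakayama rule. The Schur functions of the hooks $(a|b)$ satisfy \cite[I.3]{Mac95}
\[\sum_{a,b\ge0}(-1)^bs_{(a|b)}\,x^b\tilde x^a\,d\tilde x=-\bigl(e^{\Phi(\tilde x)-\Phi(x)}-1\bigr)S_0.\]
By (\ref{eq:basis}), applying $\Res D(\,\cdot\,)|_\Delta$ to the left-hand side gives $\no D\,1$. This proves (\ref{eq:vacuum}).
\end{proof}

Put $y=y_1$ and $\mu=y^{\sigma_1}(1-y)^{\sigma_2}$, and choose a branch of $\mu$ at each marked point. At the third node $\mu$ has exponent $\sigma_3-1$. Let $W\subset H$ consist of the expansions of the products of $\mu$ with rational functions that have poles only at the marked points. By partial fractions, $H=W\oplus H^+$. Let $\pi\colon H\to H^+$ be the projection along $W$. We denote the monomials outside $H^+$ by $e_s$ and those in $H^+$ by $e_r$, and write $\pi e_s=\sum_r\pi_{r,s}e_r$. Define the linear form
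\[\cV=\langle\emptyset|\exp\Bigl(\sum_{r,s}\pi_{r,s}\psi_r\psi_s^*\Bigr)\]
on the wedge space of $H$. It restricts to $\cF^{\otimes4}$.

\begin{proposition}\label{prop:sphere}
Let $D$ be a differential operator on $\PP_v$ with rational coefficients that is regular away from the marked points. Let $\widehat D_j$ be its action at the point $j$. Then $\cV\circ\sum_{j=0}^3\widehat D_j=0$.
\end{proposition}
\begin{proof}
We have $\cV\psi(w)=0$ for $w\in W$, and $\cV\psi^*(l)=0$ for all $l$ vanishing on $W$. These relations allow one to replace any creation operator by annihilation operators, so they determine $\cV$ up to a scalar. As $D$ preserves $W$, the form $\cV\circ\sum_j\no{D_j}$ satisfies the same relations. Hence it equals $c\,\cV$, and evaluating on the vacuum gives $c=\sum_{r,s}\pi_{r,s}D_{s,r}$. Here $D_{s,r}$ is the coefficient of $e_s$ in $De_r$, and the sum is finite.

Consider the global kernel
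\[S=\frac{\mu(y)}{\mu(\tilde y)}\,\frac{d\tilde y}{y-\tilde y}.\]
Let $e_s^\vee$ be the monomial differentials dual to the $e_s$ under the residue pairing. Expand $S$ in the second variable at the point $j$. The coefficient of $e_s^\vee$ lies in $W$ and is congruent to $e_s$ modulo $H^+$, so it equals $e_s-\pi e_s$. Therefore $S_j-S=\sum\pi_{r,s}\,e_r(z_j)\,e_s^\vee(\tilde z_j)$, summed over the monomials at $j$, and
\[c=\sum_j\Res_jD(S_j-S)|_\Delta.\]
Finally, $D(S-S_\flat)|_\Delta$ is a rational differential with poles only at the marked points. Its residues sum to zero, so we may replace $S$ by $S_\flat$ in this formula.
\end{proof}

\begin{proposition}\label{prop:product}
One has $\cV\bigl(1\otimes|\lambda^1\rangle\otimes|\lambda^2\rangle\otimes|\lambda^3\rangle\bigr)=V(\lambda^1,\lambda^2,\lambda^3)$. In particular $V$ is a polynomial in~$\sigma$.
\end{proposition}
\begin{proof}
The left-hand side is holomorphic in $\sigma$, so we may take $\sigma$ generic. We label the monomials at the nodes by their eigenvalues under $\epsilon_v\partial$. Thus $e_s=z_i^{\sigma_i-a-1}$ has $s=(\sigma_i-a-1)/\alpha_i$, and $e_r=z_j^{\sigma_j+b}$ has $r=(\sigma_j+b)/\alpha_j$. By (\ref{eq:basis}), the left-hand side is $\det\bigl((-1)^{b_c}\pi_{r_c,s_{c'}}\bigr)_{c,c'}$.

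Let $w=e_s-\pi e_s\in W$. The element $(\epsilon_v\partial-s)w$ of $W$ has the expansion $\sum_r(s-r)\pi_{r,s}e_r$ at the nodes, and at most a simple pole at $o_v$. The elements of $W$ whose only principal part is a simple pole at $o_v$ form a line. At the node $j$, with $y=y_j$, a generator of this line is a non-zero constant $c_j$ times
\[\frac{y^{\sigma_j-1}(1-y)^{\sigma_{j+1}-1}dy}{dz_j/z_j}=\sum_{b\ge0}(-1)^b\binom{\sigma_{j+1}-\alpha_{j+1}r-1}{b}e_r,\]
where the coefficients are computed as residues in $y$. Hence
\[(r-s)\pi_{r,s}=A_s\,\frac{c_j}{c_i}\,(-1)^b\binom{\sigma_{j+1}-\alpha_{j+1}r-1}{b}\]
with $A_s$ independent of $r$. To find $A_s$, take $j=i$ and $b=0$, so that $r-s=(a+1)/\alpha_i$. The rational differential $w\,y^{-\sigma_i-1}(1-y)^{-\sigma_{i+1}}dy$ has no pole except at $y=0$. Its residue there vanishes, which says that $\pi_{r,s}$ is the coefficient of $y^{a+1}$ in $(1-y)^{\alpha_{i+1}s-\sigma_{i+1}}$. We conclude that for all $r$ and $s$
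\[(-1)^b\pi_{r,s}=\frac{c_j}{c_i}\cdot\frac{\prod_{k=0}^a(\sigma_{i+1}-\alpha_{i+1}s+k)}{\alpha_i\,a!}\cdot\frac{\prod_{k=1}^b(\sigma_{j+1}-\alpha_{j+1}r-k)}{b!}\cdot\frac1{r-s}.\]
The constants $c_j$ cancel in the determinant. Cauchy's formula for $\det\bigl(1/(r_c-s_{c'})\bigr)$ now gives (\ref{eq:V}).
\end{proof}

\begin{remark}
For a sphere with only two nodes the same construction gives $\pm1$ if the two partitions are conjugate and $0$ otherwise. The graph with two bivalent vertices therefore gives the original $q$-bracket, which is in this sense the case $g=1$.
\end{remark}

\section{Moving the $q$-bracket to the zeros}\label{sec:bracket}
Let $\cF_O=\C[p_{v,k}]$ be the tensor product of the spaces $\cF$ at the zeros $o_v$. For a function $f$ on $\mathscr{P}^E$ and for $\xi\in\cF_O$ define the formal power series
\[[f;\xi]=\Bigl(\bigotimes_v\cV_v\Bigr)\Bigl(\xi\otimes\sum_{\bl}f(\bl)\,q^{\bl}\bigotimes_e\bigl(|\lambda^e\rangle\otimes|\lambda^e\rangle\bigr)\Bigr),\]
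where the two copies of $|\lambda^e\rangle$ sit at the black and the white node of $e$. By Proposition~\ref{prop:product} we have $[f;1]=Z_\sigma\langle f\rangle_q$. Put $\av\xi=[1;\xi]/Z_\sigma$.

Suppose a polynomial $R_e(\partial)$ is attached to an edge $e$. At the black node, where $\vartheta=\alpha_e\partial$, the operator $\widehat R_e$ is diagonal, and we regard it as a function of $\lambda^e$. Let $D\mapsto D^*$ be the anti-automorphism of differential operators that fixes functions and sends $\partial$ to $-\partial$. A collection $D=(D_v)$ of operators on the $C_v$ acts on $\cF_O$ by
\[\rho(D)=\sum_{v\text{ black}}\widehat{D_v}-\sum_{v\text{ white}}\widehat{D_v^*}.\]
Below, $T$ is a formal variable, and the coefficient of each power of $T$ in an operator has finite order.

\begin{proposition}\label{prop:ward}
Let $D=(D_v)$ be a power series in $T$ of differential operators with tame coefficients. Suppose that on the cylinder of each edge $e$
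\[D_\bullet=e^{TA_e}D_\circ\,e^{-TA_e}+R_e,\]
where $A_e$ and $R_e$ are polynomials in $\partial$ with coefficients holomorphic in $q$. Put $G=\exp\bigl(T\sum_e\widehat A_e\bigr)$. Then for all $\xi\in\cF_O$
\[\Bigl[G\sum_e\widehat R_e\,;\xi\Bigr]=-[G\,;\rho(D)\xi].\]
\end{proposition}
\begin{proof}
Fix an edge and drop it from the notation. Let $\Sigma=\sum_\lambda q^{|\lambda|}|\lambda\rangle\otimes|\lambda\rangle$. We claim that every operator $N$ with tame coefficients on the cylinder satisfies
\begin{equation}\label{eq:sew}
(\widehat N\otimes1)\Sigma=(1\otimes\widehat{N^*})\Sigma,\qquad \bigl(e^{TA}Ne^{-TA}\bigr)^{\wedge}=e^{T\widehat A}\,\widehat N\,e^{-T\widehat A},
\end{equation}
the second identity being taken at the black node. The operator $N$ is a series of terms $z^mP(\partial)$ with $m\in\Z$, in which the terms with $m<0$ are divisible by $q^{-m}$. Only finitely many of them contribute to a given power of $q$, so we may assume $N=z^mP(\partial)$.

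If $m=0$, then $\widehat N$ at the black node and $\widehat{N^*}$ at the white node are the same diagonal operator, and (\ref{eq:sew}) is clear. If $m\ne0$, then $\widehat N=\no N$ by Lemma~\ref{lem:local}(a). Let $P_k$ be the value of $P$ at $(k+\sigma)/\alpha$. At the black node $N$ sends $\underline k$ to $P_k\,\underline{k+m}$. At the white node $N^*=P(-\partial)\,q^mz'^{-m}$ sends $\underline{k+m}$ to $q^mP_k\,\underline k$. So $\widehat{N^*}$ is $q^m$ times the transpose of $\widehat N$. As $\widehat N$ lowers the size of a partition by $m$, the first identity follows. Both sides of the second identity multiply the move $\underline k\mapsto\underline{k+m}$ by $e^{T(A_{k+m}-A_k)}$.

It follows from (\ref{eq:sew}) and the hypothesis that
\begin{equation}\label{eq:edge}
\bigl(\widehat{D_\bullet}\otimes1-1\otimes\widehat{D_\circ^*}\bigr)\bigl(e^{T\widehat A}\otimes1\bigr)\Sigma=\bigl(\widehat R\,e^{T\widehat A}\otimes1\bigr)\Sigma.
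\end{equation}
Now apply Proposition~\ref{prop:sphere}, coefficient by coefficient in $q$ and $T$, to $D_v$ at the black vertices and to $-D_v^*$ at the white vertices. Evaluate on $\xi\otimes\bigotimes_e(e^{T\widehat A_e}\otimes1)\Sigma_e$ and sum over $v$. The zeros contribute $[G;\rho(D)\xi]$. By (\ref{eq:edge}), the two nodes of $e$ together contribute $[G\widehat R_e;\xi]$.
\end{proof}

Write $\eta_\nu^{v,k}=\sum_e\nu_e\eta_e^{v,k}$. Let $\cE$ be the algebra generated over $\Q[\alpha_e,\sigma_e]$ by the Eisenstein series.

\begin{corollary}\label{cor:gauss}
For $k\ge1$ and $\xi\in\cF_O$ one has
\[\av{p_{v,k}\,\xi}=\epsilon_v\,\eta_\nu^{v,k}\av\xi+\sum_{w,l}\epsilon_v\epsilon_wB^{v,k}_{w,l}\,\av{\partial\xi/\partial p_{w,l}}.\]
In particular $\av\xi\in\cE$ for all $\xi\in\Q[p_{v,k}]$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:ward} with $D=U^{v,k}$, $A_e=0$ and $R_e=-\eta_e^{v,k}$, and use Lemmas~\ref{lem:U} and~\ref{lem:local}.
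\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $I$ with $d=d_I\not\equiv0$. By Lemma~\ref{lem:U} and Cramer's rule, for each edge $e$ there is an $\cE$-linear combination $U_e$ of the $U^{v,k}$ with $(v,k)\in I$ such that
\begin{equation}\label{eq:Ue}
U_{e,\bullet}-U_{e,\circ}=d\,\delta_{ee'}\qquad\text{on the cylinder of }e'.
\end{equation}
The Laurent coefficients of $U_e$ at the zeros lie in $\cE$. Choose polynomials $P_e(\partial)$ over $\Q[\alpha_e,\sigma_e]$, and define on each $C_v$
\[\mathcal G=\sum_{n\in\Z_{\ge0}^E}\ \prod_e\frac{(-TU_e)^{n_e}}{n_e!}\ \prod_eP_e(\partial)^{n_e},\qquad D=-\mathcal G^{-1}\frac{d\mathcal G}{dT}=\sum_{j\ge0}D^{(j)}T^j.\]
In $\mathcal G$ all functions stand to the left of all derivatives. Therefore (\ref{eq:Ue}) gives $\mathcal G_\bullet=\mathcal G_\circ\,e^{-TdP_e}$ on the cylinder of $e$, and hence
\[D_\bullet=e^{TdP_e}D_\circ\,e^{-TdP_e}+dP_e.\]
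So Proposition~\ref{prop:ward} applies with $A_e=R_e=dP_e$. Put $\varphi=\sum_e\widehat P_e$ and $M_n(\xi)=d^n[\varphi^n;\xi]/(n!\,Z_\sigma)$. Comparing coefficients of $T^n$, we find
\[(n+1)\,M_{n+1}(\xi)=-\sum_{j=0}^nM_{n-j}\bigl(\rho(D^{(j)})\,\xi\bigr).\]
Each $D^{(j)}$ has finite order, poles of bounded order at the zeros, and Laurent coefficients in $\cE$. By Lemma~\ref{lem:local}(b), the operator $\rho(D^{(j)})$ preserves $\cE[p_{v,k}]$. As $M_0(\xi)=\av\xi$, Corollary~\ref{cor:gauss} and induction show that $M_n(\xi)\in\cE$ for all $\xi\in\cE[p_{v,k}]$. Taking $\xi=1$ gives
\begin{equation}\label{eq:final}
d_I^{\,n}\,\langle\varphi^n\rangle_q\in\cE.
\end{equation}

By Lemma~\ref{lem:local}(a) we can choose the $P_e$ so that $\varphi$ is any rational linear combination of the $Q_k(\lambda^e)$, up to an additive constant in $\Q[\sigma_e]$. The powers of such combinations span $\Lambda^*_\Gamma$. Hence $d_I^{\,n}\langle f\rangle_q\in\cE$ whenever $f$ has degree at most $n$ in the $Q_k(\lambda^e)$. Finally, the $d_I$ have no common zero on $\D$, since every component of every fibre contains a zero of $\omega$. So $\langle f\rangle_q$ is the Taylor series of a holomorphic function on $\D$.
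\end{proof}

\begin{remark}
The proof is an algorithm. The polynomial it produces in (\ref{eq:final}) does not depend on the choice of signs of the coordinates $x_v$.
\end{remark}

\section{Describing the total weight and the image}\label{sec:Z}
Write $\theta_e=q_e\,\partial/\partial q_e$. Directly from the definitions,
\begin{equation}\label{eq:deriv}
\theta_e\log Z_\sigma=\langle Q_2(\lambda^e)\rangle_q+\tfrac1{24},\qquad \theta_e\langle f\rangle_q=\langle Q_2(\lambda^e)f\rangle_q-\langle Q_2(\lambda^e)\rangle_q\langle f\rangle_q.
\end{equation}
Define the quadratic differential $\Breg=\bigl(B-du\,d\tilde u/(u-\tilde u)^2\bigr)|_\Delta$. It is holomorphic away from the zeros of $\omega$, and at $o_v$
\begin{equation}\label{eq:Breg}
\Breg=\Bigl(\frac1{4x^2}+\sum_{k,l\ge1}B^{v,k}_{v,l}x^{k+l-2}\Bigr)dx^2.
\end{equation}

\begin{proposition}\label{prop:Q2}
For every edge $e$ one has
\[\langle Q_2(\lambda^e)\rangle_q=\frac{\alpha_e}2\,\Pi_e\Bigl(\frac{\Breg+\eta_\nu^2}{\omega}\Bigr)-\frac{\nu_e^2}2.\]
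\end{proposition}
\begin{proof}
Let $U=U_e$ be as in (\ref{eq:Ue}), and let $D=U\partial+\frac12(\partial U)$. Then $D^*=-D$. Proposition~\ref{prop:ward} and Lemma~\ref{lem:local}(a) give
\[\frac d{\alpha_e}\Bigl(\langle Q_2(\lambda^e)\rangle_q+\frac{\nu_e^2}2\Bigr)=\sum_v\av{\widehat{D_v}\,1}.\]
At $o_v$ put $J=\partial(\Phi-\frac12\log x)$. Then
\[\frac{x+\tilde x}{2\tilde x}e^{\Phi(\tilde x)-\Phi(x)}=\frac{x+\tilde x}{2\sqrt{x\tilde x}}\,e^{-\int_{\tilde u}^uJ\,du}=1-J\,(u-\tilde u)+\frac12\Bigl(J^2-\partial J+\frac1{4x^4}\Bigr)(u-\tilde u)^2+\cdots,\]
with the coefficients evaluated at $\tilde x$. Insert this into (\ref{eq:vacuum}). The exact differential $\partial(UJ)\,\omega$ has no residue, so
\[\widehat{D_v}\,1=-\tfrac12\Res_{o_v}U\Bigl(J^2+\frac1{4x^4}\Bigr)\omega.\]
By (\ref{eq:balance}), the residue of $\eta_\nu$ at $o_v$ is $-\epsilon_v/2$. Corollary~\ref{cor:gauss} and (\ref{eq:Breg}) therefore give $\av J\,\omega=\epsilon_v\eta_\nu$ and $\av{J^2+1/(4x^4)}\,\omega^2=\eta_\nu^2+\Breg$. Now apply (\ref{eq:res}) and cancel $d$.
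\end{proof}

For $n\in\C^E$ let $N_v$ be a branch of the primitive of $\eta_n$ on $C_v$, normalised by $N_v=\mathrm{const}\cdot\log x_v+O(x_v)$. The constant $L_e(\eta_n)=N_\bullet-N_\circ$ on the cylinder of $e$ is the regularised integral of $\eta_n$ across this cylinder, from one zero to the other. The difference $L_e(\eta_n)-n_e\log q_e$ is holomorphic on $\D$. For $\omega=\eta_\alpha$ it is constant.

\begin{definition}
Let $L(m,n)=\sum_em_eL_e(\eta_n)$. Let $\ell(m,n)$ be the function $L(m,n)-\sum_em_en_e\log q_e$ minus its value at $q=0$.
\end{definition}

The following is a version of Rauch's variational formula.

\begin{lemma}\label{lem:rauch}
One has $\theta_eL(m,n)=\alpha_e\Pi_e(\eta_m\eta_n/\omega)$. In particular $\ell$ is symmetric.
\end{lemma}
\begin{proof}
The monodromy of $N_v$ does not depend on $q$. So $U_v=\theta_eN_v$, the derivative being taken at a fixed point of $\PP_v$, is single-valued and vanishes at $o_v$. Differentiating $L_{e'}(\eta_n)=N_\bullet(z)-N_\circ(q_{e'}/z)$ gives
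\[\theta_eL_{e'}(\eta_n)=U_\bullet-U_\circ+\delta_{ee'}\,\alpha_e\,\eta_n/\omega.\]
Apply (\ref{eq:res}) with $\beta=\eta_m$. Its left-hand side vanishes.
\end{proof}

Along our family, the defining equations of the Bergman tau function $\tau_{\mathrm B}$ read
\begin{equation}\label{eq:tau}
\theta_e\log\tau_{\mathrm B}=-\alpha_e\Pi_e(\Breg/\omega);
\end{equation}
see \cite{KK09}, or \cite[Section 3]{KZ11} for its $24$th power. We use nothing about $\tau_{\mathrm B}$ besides (\ref{eq:tau}). Let $\tau_0$ be the constant multiple of $\tau_{\mathrm B}\prod_eq_e^{-1/12}$ with value $1$ at $q=0$; the next proof shows that it exists.

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
(a) By (\ref{eq:deriv}), Proposition~\ref{prop:Q2} and Lemma~\ref{lem:rauch}, the function $Z_\sigma^{-2}e^{\ell(\nu,\nu)}\prod_eq_e^{1/12}$ satisfies (\ref{eq:tau}).

(b) By (a), the quotient of the four sums is $\exp\ell(m^j,m^k)$. The $\eta_{m^k}/2\pi i$ are the normalised holomorphic differentials, and $L(m^j,m^k)$ is the integral of $\eta_{m^k}$ along a lift of the cycle $m^j$. So $L(m^j,m^k)\equiv2\pi i\,\Omega_{jk}$ modulo $2\pi i\Z$.

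(c) The right-hand side is invariant under rescaling of $X$, so we may assume $\kappa=1$. Let $X_1,\ldots,X_6$ be the roots of $P$. Splitting $B$ into its even and odd parts under the hyperelliptic involution shows that
\[B=\Bigl(\frac{(Y+\tilde Y)^2}{(X-\tilde X)^2}+\Psi(X,\tilde X)\Bigr)\frac{dX\,d\tilde X}{4Y\tilde Y}\]
for a polynomial $\Psi$. The Schwarzian derivative of $u$ is $\{u,X\}=\frac{3P'^2}{8P^2}-\frac{P''}{2P}$, and hence
\[\Breg=\Bigl(\frac{P'^2}{16P^2}+\frac{\Psi(X,X)}{4P}-\frac{\{u,X\}}6\Bigr)dX^2=\frac{3\Psi(X,X)+P''}{12P}\,dX^2.\]

On each $C_v$ normalise $u$ to vanish at $o_v$, and let $U=\theta_eu$, this time at fixed $X$. Then $U_\bullet-U_\circ=\alpha_e\delta_{ee'}$ on the cylinder of $e'$. At infinity $U=O(X^{-3})$, so $U\Breg/\omega$ is regular there. At the point $X=X_j$ the function $U+(\theta_eX_j)\,\omega/dX$ is regular. Choose the $\gamma_{e'}$ to avoid these six points. Then (\ref{eq:res}) and (\ref{eq:tau}) give
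\begin{equation}\label{eq:dtau}
\theta_e\log\tau_{\mathrm B}=-\sum_j\theta_eX_j\,\frac{3\Psi(X_j,X_j)+P''(X_j)}{6P'(X_j)}.
\end{equation}

Next, evaluate $B$ in its second variable at the point $X=X_j$. We find that the differential
\[\Bigl(\frac{P(X)}{(X-X_j)^2}+\Psi(X,X_j)\Bigr)\frac{dX}Y=\Bigl(\frac{P'(X_j)}{X-X_j}+l_j(X)\Bigr)\frac{dX}Y\]
has no periods $\Pi_e$ and is regular at infinity. So $\deg l_j\le1$, and $l_j(X_j)=\frac12P''(X_j)+\Psi(X_j,X_j)$. Modulo this differential, $\partial/\partial X_j$ sends $k(X)\,dX/Y$, with $\deg k\le1$, to $\frac12\bigl(k'-k(X_j)\,l_j/P'(X_j)\bigr)dX/Y$. Taking the trace of this map, we get
\[\frac{\partial\log\det A}{\partial X_j}=-\frac{2\Psi(X_j,X_j)+P''(X_j)}{4P'(X_j)},\qquad\text{while}\qquad\frac{\partial\log\disc P}{\partial X_j}=\frac{P''(X_j)}{P'(X_j)}.\]
Hence (\ref{eq:dtau}) equals $\theta_e\bigl(\log\det A+\frac1{12}\log\disc P\bigr)$.
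\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\K$ be the field generated by the brackets and $\overline\K$ its algebraic closure. We regard the family as one curve $C$ over an algebraic closure of the field of meromorphic functions on $\D$. We must show that the Eisenstein series lie in $\overline\K$. Below, $m$ and $n$ range over $H_1(\Gamma,\C)$, so that the $\eta_n$ span $H^0(C,K)$.

First, we recover the holomorphic differentials. Fix a black vertex $v$ and $k\ge1$, and let $\xi=\widehat{\partial^k}\,1$ at $o_v$. Proposition~\ref{prop:ward}, with $D=\partial^k$ on $C_v$ and $D=0$ elsewhere, shows that $\av\xi\in\K$ for every $\sigma$. By (\ref{eq:vacuum}), $\xi$ has degree at most $k+1$ in the variables $p_{v,l}$, and its part of degree $k+1$ is
\[\frac{(-1)^k}{k+1}\Res\,(\partial\Phi)^{k+1}\omega.\]
Replace $\nu$ by $\nu+Nn$. By Corollary~\ref{cor:gauss}, $\av\xi$ becomes a polynomial in $N$, and its coefficients lie in $\K$ by interpolation. The coefficient of $N^{k+1}$ shows that
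\[\Res_{o_v}\chi_n^{k+1}\omega\in\K\qquad(k\ge1),\qquad\text{where }\chi_n=\eta_n/\omega.\]
For general $n$ the function $1/\chi_n$ is a local coordinate at $o_v$, and these residues are the Taylor coefficients of $\omega$ in this coordinate. So $x_v^2=2u\in\K[\![1/\chi_n]\!]$, and therefore $\chi_n\in\overline\K(\!(x_v)\!)$. By linearity this holds for all $n$.

The functions $\chi_n$ and $\partial\chi_n$ generate the function field of $C$. Indeed, the $\chi_n$ suffice if $C$ is not hyperelliptic; otherwise they generate the subfield of index two, and the $\partial\chi_n$ are odd. Since their Laurent coefficients lie in $\overline\K$, they define a model of $C$ over $\overline\K$. On this model $\omega=d\chi_n/\partial\chi_n$, the $\eta_n$, the zeros and the coordinates $x_w$ are all defined over $\overline\K$.

Second, we recover the $\eta_e$. Varying $\sigma$ in Proposition~\ref{prop:Q2} gives $\Pi_e(\eta_m\eta_n/\omega)\in\K$. By versality, $C$ is not hyperelliptic if $g\ge3$. So by Max Noether's theorem, or directly if $g=2$, the differentials $\eta_m\eta_n/\omega$ span $H^0(C,K+O)$. Hence the linear forms $\Pi_e$ on this space are defined over $\overline\K$, and so is the dual basis $(\eta_e)$.

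Finally, we recover $B$. By (\ref{eq:deriv}), the derivation $\theta=\sum_e\theta_e$ preserves $\overline\K$. The Gauss--Manin derivatives $\nabla_\theta\eta_n$ are therefore de Rham classes over $\overline\K$, and their periods $\Pi_e$ vanish. Their remaining periods $\theta L(m,n)$ form a non-degenerate pairing, because its value at $q=0$ is $\sum_em_en_e$. So the $g$-dimensional space of classes without periods $\Pi_e$ is defined over $\overline\K$. For $k\ge1$, $dU^{w,k}$ is the unique differential with principal part $d(x_w^{-k})$ and no other pole whose class lies in this space. It is thus defined over $\overline\K$, and by Lemma~\ref{lem:U} so are all coefficients of $B$.
\end{proof}

\section{A non-arithmetic example}\label{sec:decagon}
Let $\Gamma$ consist of two vertices joined by three edges, with the same cyclic order at both vertices. Then $g=2$ and $w=V^2$. We take $\alpha$ and $\sigma$ as in Theorem~\ref{thm:decagon}, so that $\nu=(\frac1{10},\frac15,\frac15)$. Consider the curves
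\begin{equation}\label{eq:family}
Y^2=R^2-4t(X+2),\qquad R=(X+2)(X^2-X-1),
\end{equation}
with the differentials $\omega_1=dX/Y$ and $\omega_2=(X+1)\,dX/Y$. This is the Teichm\"uller curve generated by the regular decagon \cite{Vee89,McM06}. The following lemma is well known (cf.\ \cite{BM10}); we include the short proof.

\begin{lemma}\label{lem:ode}
For $j=1,2$, the periods of $\omega_j$ and its integrals between the two points at infinity satisfy the hypergeometric equation of $F_j$.
\end{lemma}
\begin{proof}
Put $X=2\cos2s$ and $k=2j-1$. Then $Y^2=16\cos^2s\,(\cos^25s-t)$, and $\omega_j=-2h\sin ks\,ds$ with $h=(\cos^25s-t)^{-1/2}$. A direct computation gives $t(1-t)h_{tt}+(1-2t)h_t-\frac14h=\frac1{100}h_{ss}$. Hence
\[\Bigl(t(1-t)\partial_t^2+(1-2t)\partial_t-\frac14+\frac{k^2}{100}\Bigr)\omega_j=-\frac1{50}\,d\bigl(h_s\sin ks-kh\cos ks\bigr).\]
The function on the right is single-valued on the curve and vanishes at infinity.
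\end{proof}

\begin{lemma}\label{lem:param}
For small $t$, the curve \textup{(\ref{eq:family})} with the differential $5\omega_1/F_1$ is the member of the family of Section~\ref{sec:qm} with
\[(q_1,q_2,q_3)=(q^2,\phi^{-5}q,\phi^5q).\]
\end{lemma}
\begin{proof}
At $t=0$ the curve consists of the spheres $Y=R$, which we colour black, and $Y=-R$. They meet at $X=-2,\phi,-\phi^{-1}$, where $5\,dX/R$ has residues $\alpha_1,\alpha_2,\alpha_3$. By versality, (\ref{eq:family}) is induced by holomorphic functions $q_e(t)$. The periods $\Pi_e(\omega_j)$ are holomorphic at $t=0$, so by Lemma~\ref{lem:ode} they are constant multiples of $F_j$. Thus $5\omega_1/F_1$ has periods $\alpha_e$ and equals $\omega$.

By Lemma~\ref{lem:ode} again, $L_e(\omega)=\alpha_e\log q_e+\mathrm{const}$ is an affine function of $\tau$. So each $q_e$ is a constant times a power of $q$, and it suffices to compare leading terms. The logarithmic expansion of $F_1(1-t)$ and Gauss's digamma theorem give $q=5^{-5/2}t+O(t^2)$.

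Near a node, write the sextic as $((X-X_0)^2-\delta^2/4)\,P_1(X)$, with $P_1$ non-zero at the node. The functions $\frac12(X-X_0\pm Y/\sqrt{P_1})$ have product $\delta^2/16$, and at $t=0$ each of them restricts to $X-X_0$ on one branch. Hence $q_e\sim(dy_e/dX)^2\,\delta^2/16$. At the three nodes
\[\Bigl(\frac{dy_e}{dX}\Bigr)^2=\frac15,\ \frac{\phi^{-4}}5,\ \frac{\phi^4}5\qquad\text{and}\qquad\frac{\delta^2}{16}\sim\frac{t^2}{625},\ \frac{\phi^{-1}t}{5\sqrt5},\ \frac{\phi\,t}{5\sqrt5}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decagon}]
By Lemma~\ref{lem:param}, the sum in the theorem is $Z_\sigma$ along the family (\ref{eq:family}). Put $t_0=5^{5/2}q$. Up to constant factors we have $\kappa=1/F_1$ and $\det A=F_1F_2$. The discriminant of the sextic is a constant times $t^4(1-t)^2$, because $R^2/(X+2)$ vanishes at $-2$ and has critical values $0,0,4,4$. So Theorem~\ref{thm:euler}(c) gives
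\[\tau_0=(t/t_0)^{1/3}(1-t)^{1/6}F_1^{3/4}F_2.\]

The function $\chi=(R+Y)/(R-Y)$ has zeros and poles only at infinity. As $t\to0$, the function $t\chi$ tends to $(X+2)(X^2-X-1)^2$ on the black sphere. So $d\log\chi$ has periods $(1,2,2)$, and $\eta_\nu=\frac1{10}\,d\log\chi$. At the black zero $\chi\sim X^5/t$, and at the white zero $1/\chi\sim X^5/t$. At both, $X\sim\mathrm{const}\cdot F_1^{-1/2}x^{-1}$. Therefore $L_e(\eta_\nu)=\frac15\log t+\frac12\log F_1+\mathrm{const}$ for each $e$, and
\[\exp\bigl(\tfrac12\ell(\nu,\nu)\bigr)=(t/t_0)^{1/20}F_1^{1/8}.\]
The identity now follows from Theorem~\ref{thm:euler}(a).

Let $\mathcal R=\C(t)[F_1^{\pm1},F_2^{\pm1},F_1',F_2']$. The $\eta_e$ are constant linear combinations of $\eta_\nu$, $\omega_2/F_2$ and $\omega_1/F_1$. Each $x_v$ is $F_1^{-1/2}$ times a formal coordinate defined over $\C(t)$. The three differentials have orders $-1,0,1$ at $o_v$. So for $I=((v,0),(v,1),(v,2))$ the determinant $d_I$ is a non-zero constant times $F_1^{1/2}/F_2$.

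The classes of $\omega_1,\omega_2,\partial_t\omega_1,\partial_t\omega_2$ form a basis of de Rham cohomology over $\C(t)$, since $t\,\partial_tL(m,n)$ tends to the non-degenerate form $2m_1n_1+m_2n_2+m_3n_3$ on $H_1(\Gamma)$. Hence the periods $\Pi_e$ of any differential of the second kind over $\C(t)$ can be removed by subtracting an $\mathcal R$-linear combination of $\omega_1$ and $\omega_2$. It follows that all Eisenstein series lie in $\mathcal R[F_1^{1/2}]$, and by Theorem~\ref{thm:main} so do all brackets. Changing the sign of $F_1^{1/2}$ amounts to changing the signs of both $x_v$, which does not affect the polynomial in (\ref{eq:final}). Averaging over the two signs shows that the brackets lie in $\mathcal R$.
\end{proof}

\begin{remark}
By a theorem of McMullen \cite{McM06}, the decagon generates the only non-arithmetic Teichm\"uller curve of genus two whose differential has simple zeros. In this sense the golden ratio in Theorem~\ref{thm:decagon} cannot be replaced by another irrationality.
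\end{remark}

\appendix
\section{Table of weights up to order $q^2$}
We list the terms of order $q$ and $q^2$ in the sum of Theorem~\ref{thm:decagon}, computed from (\ref{eq:V}).
\[\arraycolsep=8pt\def\arraystretch{1.4}
\begin{array}{lll}
(\lambda^1,\lambda^2,\lambda^3)&V&\text{term}\\ \hline\hline
(\emptyset,(1),\emptyset)&-\frac1{20}(15+7\sqrt5)&\frac1{20}(\sqrt5+2)\,q\\
(\emptyset,\emptyset,(1))&\frac1{20}(15-7\sqrt5)&\frac1{20}(\sqrt5-2)\,q\\ \hline
((1),\emptyset,\emptyset)&\frac3{10}\sqrt5&\frac9{20}\,q^2\\
(\emptyset,(1),(1))&\frac{21}{20}&\frac{441}{400}\,q^2\\
(\emptyset,(2),\emptyset)&\frac1{80}(257+119\sqrt5)&\frac1{1600}(1549-444\sqrt5)\,q^2\\
(\emptyset,\emptyset,(2))&\frac1{80}(257-119\sqrt5)&\frac1{1600}(1549+444\sqrt5)\,q^2\\
(\emptyset,(1,1),\emptyset)&-\frac1{80}(83+37\sqrt5)&\frac1{1600}(29+12\sqrt5)\,q^2\\
(\emptyset,\emptyset,(1,1))&-\frac1{80}(83-37\sqrt5)&\frac1{1600}(29-12\sqrt5)\,q^2\\ \hline
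\end{array}\]
The sum is therefore $1+\frac{\sqrt5}{10}q+\frac{141}{40}q^2+O(q^3)$. The logarithm of the right-hand side of Theorem~\ref{thm:decagon} is $\frac1{250}t+\frac2{625}t^2+O(t^3)$. Substituting $t=t_0-\frac{13}{25}t_0^2+O(t_0^3)$ with $t_0=5^{5/2}q$ gives the same expansion.

\end{document}
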